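\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,cite,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{center}\Large
From parafermionic star-triangle relation to\\
elliptic beta integrals on Seifert manifolds
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We evaluate an elliptic beta integral for every rational homology sphere
Seifert fibred over $S^2$, with any number of exceptional fibres, and prove
the associated $W(E_7)$ transformation. The rarefied hyperbolic beta integral
and the parafermionic star-triangle relation are degenerations of the case of
two fibres.
\end{abstract}

\tableofcontents

\section{Introduction}

Exactly computable beta integrals tie together special functions, solvable
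lattice models and supersymmetric gauge theories. The elliptic beta integral
\cite{Sp01} is at once a star-triangle relation \cite{BS} and the equality of
the indices of two Seiberg dual theories on $S^3\times S^1$ \cite{DO}.
Replacing $S^3$ by the lens space $L(r,1)$ leads to the rarefied elliptic beta
integral \cite{Kels,Sp16}. Sarkissian and Spiridonov \cite{SS18}, extending
\cite{GK}, degenerated it to two hyperbolic beta integrals, labelled by
$\epsilon=0,1$, and to the star-triangle relation of parafermionic Liouville
theory. Later they evaluated the hyperbolic integral for general lens spaces
\cite{SS19}. At the elliptic level, multivariate transformations are known for
$L(r,1)$ \cite{KY}, and the beta integral and $W(E_7)$ transformation for
$L(r,-1)$ were recently proved in \cite{CGS}.

Lens spaces are Seifert manifolds with at most two exceptional fibres, whereas
supersymmetry allows any number of them \cite{NY,CKW18}. Closset, Kim and
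Willett \cite{CKW18} expressed $3d$ partition functions on Seifert manifolds as
contour integrals and as sums over Bethe vacua, with one ``fibering operator''
for each exceptional fibre. They tested the resulting duality identities
numerically; abelian examples are discussed further in \cite{Fan}. In four
dimensions this formalism was developed for circle bundles \cite{CKW17}. The
matching of the fibering operators of such bundles for symplectic groups, and
the Bethe form of the ordinary elliptic beta integral, are proved in \cite{Q4}.
We have not found in the literature an elliptic beta integral with three or
more exceptional fibres.

Two obstacles appear in that case. There is no squashing parameter, so the
usual density argument with incommensurate shifts is unavailable. In addition,
the integration measure acquires infinitely many poles, as it does in
Chern--Simons theory \cite{LR}, and one has to decide how the contour passes
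them.

We show that with an explicit rule for these poles the elliptic beta integral
keeps its product form for all Seifert invariants with non-zero Euler number.
This is our main result, formula (\ref{main}). It covers, for example, all
Brieskorn homology spheres, whose fundamental groups are in general infinite.
The parameter $\epsilon$ of \cite{SS18} becomes a vector, and all signs are
determined. We also obtain a version for an orientable base of any genus
(\ref{genus}) and the $W(E_7)$ transformation (\ref{E7}). The hyperbolic
degenerations (\ref{hyp}) and (\ref{str}) contain both identities of \cite{SS18}.

The proof uses several known ideas. The factorization over fibres follows
\cite{CKW18}, and the reduction of a quasiperiodic integral to residues at Bethe
roots follows \cite{GaKa,CKW17,BM}. Each fibre contributes a finite sum of the
kind found in root of unity limits of the star-triangle relation \cite{BS,KY2}.
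We need its exact normalization, which we get from Spiridonov's contiguity
argument \cite{Sp07} and Liouville's theorem. A similar removal of phase
ambiguities from Baxter's cyclic sum is carried out in \cite{MS}.

Section 2 introduces the gamma function of a Seifert manifold. In section 3 we
evaluate the finite sum, and in section 4 we prove the elliptic integral
identities. Section 5 treats the hyperbolic level. In section 6 we specialize
to Brieskorn spheres and compare with \cite{SS18}.

\section{Seifert elliptic gamma function}

Fix $\sigma$ with ${\rm Im}\,\sigma>0$, and put $\e(x)=e^{2\pi ix}$ and
$L=\Z+\sigma\Z$. For a positive integer $\alpha$ we use the odd theta function
\be
[u]_\alpha=2\sin\frac{\pi u}{\alpha}\prod_{k\ge1}
\Big(1-\e\big(\tfrac{k\sigma+u}{\alpha}\big)\Big)
\Big(1-\e\big(\tfrac{k\sigma-u}{\alpha}\big)\Big),\qquad [u]=[u]_1 .
\ee
It has simple zeros on $\alpha\Z+\sigma\Z$ and satisfies
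\be\label{theta}
[u+\alpha]_\alpha=-[u]_\alpha,\quad
[u+\sigma]_\alpha=-\e\big(-\tfrac{u+\sigma/2}{\alpha}\big)[u]_\alpha,\quad
\prod_{k=0}^{\alpha-1}[u+k]_\alpha=[u].
\ee
Its derivative at zero is denoted by $[0]'_\alpha$. A sign $\pm$ in an argument
means the product over both signs.

Consider first a single fibre, given by integers $\alpha\ge1$, $\beta$, $t$, $t'$
with $\beta t-\alpha t'=1$. For $l\in\Z$ set
\be\label{psi}
\psi(u,l)=\frac{\beta(u\partial_u+\sigma\partial_\sigma)-l\,\partial_u}{\alpha}\log[u]
+\sum_{k=0}^{\alpha-1}\Big\{\frac{l+k\beta}{\alpha}\Big\}\,\partial_u\log[u+k]_\alpha ,
\ee
where $\{\cdot\}$ is the fractional part. The poles of $\psi$ are simple and lie
in $L$. The residue at $u\in-k+\sigma\Z$ is the integer
$-\lfloor(l+k\beta)/\alpha\rfloor$. Hence the formulas
\be\label{rec}
G(u,0)=G(0,0)\exp\int_0^u\psi(v,0)\,dv,\qquad G(u,l-1)=[u-lt]_\alpha\,G(u,l)
\ee
define meromorphic functions. We normalize them by
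\be\label{norm}
G(0,0)=\sqrt\alpha\prod_{k\ge1}\frac{1-\e(k\sigma)}{1-\e(k\sigma/\alpha)},
\qquad\text{so that}\quad G(0,0)^2=\frac{[0]'}{[0]'_\alpha}.
\ee
By (\ref{theta}), $\psi(u,l-1)-\psi(u,l)=\partial_u\log[u-lt]_\alpha$, and
therefore $\partial_u\log G(u,l)=\psi(u,l)$ for all $l$. The function $G$ is an
elliptic counterpart of the chiral fibering operator of \cite{CKW18}.

In terms of the polynomial
\be\label{phi}
\varphi(u,l)=-\frac{\pi i}{2\alpha}\Big(\beta u^2-2u(l+\tfrac12)+t(l+\tfrac12)^2\Big)
-\frac{\pi i}{2}(u+l)
\ee
one has
\begin{align}
G(u,l+\alpha)&=\rho_0(-1)^{tl}G(u,l)/[u],\label{G1}\\
G(u+1,l+\beta)&=\rho_1(-1)^{t'l}G(u,l),\label{G2}\\
G(u+\sigma,l)&=\rho_2\,e^{2\varphi(u+\sigma/2,l)}G(u,l),\label{G3}\\
G(u,l)\,G(-u,-1-l)&=(-1)^{l+1}[u],\label{G4}
\end{align}
with non-zero constants $\rho_0,\rho_1,\rho_2$ whose values will not be needed.
Relation (\ref{G1}) is the recurrence (\ref{rec}) applied $\alpha$ times. The
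logarithmic derivatives of the other three read
\begin{gather*}
\psi(u+1,l+\beta)=\psi(u,l),\qquad
\psi(u+\sigma,l)-\psi(u,l)=2\partial_u\varphi(u+\sigma/2,l),\\
\psi(u,l)-\psi(-u,-1-l)=\partial_u\log[u].
\end{gather*}
They follow from (\ref{theta}), from the invariance of
$u\partial_u+\sigma\partial_\sigma$ under $u\to u+\sigma$, and from
$\{k/\alpha\}+\{(-1-k)/\alpha\}=1-1/\alpha$. The dependence of the integration
constants on $l$ is fixed by (\ref{rec}). The remaining constant in (\ref{G4})
is found from (\ref{norm}) at $l=0$, $u\to0$.

Now let $M$ be the Seifert manifold over $S^2$ with invariants
$(\alpha_j,\beta_j)$, $j=1,\dots,N$. It is a rational homology sphere when
$c=\sum_j\beta_j/\alpha_j\neq0$, and we orient it so that $c>0$. Choose
$t_j,t_j'$ as above and denote by $G_j$ the function of the $j$-th fibre. It is
convenient to add a regular fibre $(\alpha_0,\beta_0,t_0)=(1,0,0)$, for which
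$G_0(u,l)=[u]^{-l}$. For a real vector $l=(l_0,\dots,l_N)$ put
\be
|l|=\sum_{j=0}^Nl_j,\qquad \deg l=\sum_{j=0}^N\frac{l_j}{\alpha_j},\qquad
\chi(l)=1+\sum_{j=0}^N\Big\lfloor\frac{l_j}{\alpha_j}\Big\rfloor .
\ee
Let $\one_j$ be the unit vectors, $\boldsymbol\beta=(0,\beta_1,\dots,\beta_N)$ and
$K=(N-2,-1,\dots,-1)$. The quotient of $\Z^{N+1}$ by the vectors
\be\label{rel}
\alpha_j\one_j-\one_0\quad(j=1,\dots,N)\qquad\text{and}\qquad\boldsymbol\beta
\ee
is the group $H_1(M,\Z)$, of order $c\,\alpha_1\cdots\alpha_N$.

We define the Seifert elliptic gamma function as
\be\label{Gamma}
\Gamma(u,l)=\frac1{[u]}\prod_{j=0}^NG_j(u,l_j),\qquad l\in\Z^{N+1}.
\ee
At $u\in-k+\sigma\Z$ it has a pole of order $\chi(l+k\boldsymbol\beta)$, a negative
order meaning a zero. There are no other zeros or poles. Moreover,
\be\label{refl}
\Gamma(u,l)\,\Gamma(-u,K-l)=-(-1)^{|l|},\qquad
\varkappa:=\Res_{u=0}\Gamma(u,0)=\frac1{[0]'}\prod_{j=1}^NG_j(0,0).
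\ee

\section{A cyclic elliptic beta sum}

In this section we work with a single fibre. Let $p=1$ or $2$ and
$\epsilon=0$ or $1$. Take $s_a\in\mathbb C$ and $n_a\in\Z+\epsilon/2$,
$a=1,\dots,2p+4$, with $\sum s_a=0$ and $\sum n_a=-p$. For $m\in\Z+\epsilon/2$
define
\be\label{D}
D(u,m)=\frac{\prod_aG(s_a+u,n_a+m)\,G(s_a-u,n_a-m)}{G(2u,2m)\,G(-2u,-2m)},
\qquad \Pi(u)=\prod_a\frac{[s_a-u]}{[s_a+u]}.
\ee
Put $v=u-mt$. By (\ref{rec}) and (\ref{G4}) the denominator of $D$ equals
$(-1)^\epsilon[2u]/[2v]_\alpha$. We also have
\be\label{dphi}
\varphi(s+u,n+m)-\varphi(s-u,n-m)
=\frac{2\pi i}{\alpha}\big((n+\tfrac12)v+s(m-\beta u)\big)-\pi i(u+m).
\ee
Since $\sum_a(n_a+\frac12)=2$ and the number of parameters is even, relations
(\ref{G1})--(\ref{G3}) give
\be\label{Dsym}
\begin{gathered}
D(-u,-m)=D(u+1,m+\beta)=D(u,m),\qquad D(u,m+\alpha)=\Pi(u)D(u,m),\\
D(u+\sigma,m)=\e\big(-p(2u+\sigma)\big)D(u,m).
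\end{gathered}
\ee

Let $F(u)$ be the sum of $D(u,m)$ over any $\alpha$ consecutive values of $m$.
Its terms may have simple poles at a half-period $h\in L/2$, but
\emph{$F$ is regular at $h$ if all $[s_a\pm h]\ne0$}. It suffices to check this
for $2h=k$ and $2h=k+\sigma$ with $k\in\Z$. Since $\Pi(h)=1$, the residue $r(m)$
of $D(u,m)$ at $h$ has period $\alpha$. By (\ref{Dsym}), the ratio
$D(2h-u,k\beta-m)/D(u,m)$ is an exponential equal to $1$ at $u=h$. Thus
$r(k\beta-m)=-r(m)$, and the sum of $r(m)$ over a period vanishes.

Next we recall a standard fact. If $\sum_{a=1}^{2p+4}w_a=0$, then
\be\label{P}
\prod_a[w_a+v]_\alpha-\prod_a[w_a-v]_\alpha=[2v]_\alpha P_\alpha(v),\qquad
P_\alpha(w_a)=\prod_{b\ne a}[w_a+w_b]_\alpha ,
\ee
where $P_\alpha$ is even, entire and has the quasiperiodicity of
$[v]_\alpha^{2p}$. Indeed, the two products have equal multipliers, and their
difference is odd and vanishes at the half-periods. For $p=1$ the functions with
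these properties form a two-dimensional space, consisting of the multiples of
$[v\pm w]_\alpha$, $w\in\mathbb C$. We write $P$ for $P_1$ with $w_a=s_a$, so that
\be\label{PiP}
1-\Pi(u)=\frac{[2u]P(u)}{\prod_a[s_a+u]}.
\ee

For the rest of this section $p=1$. Let $U$ be the set of balanced $s$ with
$[s_a+s_b]\ne0$ for all $a<b$. For $s\in U$ there are $B\neq0$ and a point $u_*$,
unique up to sign and $L$, such that
\be\label{B}
P(u)=B\,[u\pm u_*],\qquad B\,[s_a\pm u_*]=\prod_{b\ne a}[s_a+s_b].
\ee
In particular $[s_a\pm u_*]\ne0$ and $\Pi(u_*)=1$, so $F(u_*)$ does not depend
on the range of summation. We claim that for all $s\in U$
\be\label{sum}
B\,F(u_*)=(-1)^\epsilon\,G(0,0)\prod_{1\le a<b\le6}G(s_a+s_b,n_a+n_b).
\ee
Denote the last product by $Z$ and put $R=BF(u_*)/Z$. By (\ref{Dsym}) and
(\ref{B}), $R$ does not depend on the choice of $u_*$. We determine it in three
steps.

First, $R$ does not depend on the $n_a$ for fixed $\epsilon$. Take labels
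$n'_a\in\Z+\epsilon/2$ with zero sum and set $w_a=s_a-n'_at$. Let $Q(m)$ be the
numerator of (\ref{D}) for these labels at $u=u_*$, and let
$H(m)=Q(m)\prod_a[w_a-v]_\alpha$. By (\ref{rec}),
$H(m-1)=Q(m)\prod_a[w_a+v]_\alpha$. By (\ref{G1}),
$H(m+\alpha)=\Pi(u_*)H(m)=H(m)$. Summing $H(m-1)-H(m)$ over a period, we get
$$
\sum_mQ(m)[2v]_\alpha P_\alpha(v)=0 .
$$
Interpolation at $v=w_1,w_2$ gives
$$
[w_1-w_2]_\alpha P_\alpha(v)=[w_1\pm v]_\alpha\prod_{a\ge3}[w_2+w_a]_\alpha
-[w_2\pm v]_\alpha\prod_{a\ge3}[w_1+w_a]_\alpha .
$$
Lowering $n'_b$ by one multiplies $Q(m)$ by $[w_b\pm v]_\alpha$ and $Z$ by
$\prod_{a\ne b}[w_b+w_a]_\alpha$. The two displayed relations therefore say that
$R$ is the same whether $n_1'$ or $n_2'$ is lowered. Such moves, for all pairs
of indices, connect all admissible labels.

Second, consider a generic point of the hyperplane $s_1+s_2=0$, and choose
$n_1+n_2=0$. By (\ref{P}), at this point $P$ still has the form (\ref{B}), with
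$$
u_*=s_2,\qquad B=[s_3+s_4][s_3+s_5][s_3+s_6].
$$
The zero $u_*$ is simple, so $u_*$ and $B$ are holomorphic nearby. Sum over
$m=n_2+k$, $0\le k<\alpha$. The factor $G(s_1+u_*,k)\,G(s_2-u_*,-k)$ is
holomorphic near our point, and it vanishes there unless $k=0$. Hence $R$ is
holomorphic at this point, where
$$
F(u_*)=G(0,0)^2\prod_{a=1}^2\prod_{b=3}^6G(s_a+s_b,n_a+n_b).
$$
The six factors of $Z$ with $a,b\ge3$ pair up by (\ref{G4}) and give
$\prod_{b=4}^6(-1)^{n_3+n_b+1}[s_3+s_b]=(-1)^\epsilon B$. Thus
$R=(-1)^\epsilon G(0,0)$ on this hyperplane and, by symmetry, on every
hyperplane $s_a+s_b=0$.

Third, shift $(s_1,n_1)$ by $(1,\beta)$ or by $(\sigma,0)$, and $(s_2,n_2)$ by the
opposite vector. This preserves $\Pi$ and $u_*$. By (\ref{G2}) and (\ref{G3}) it
multiplies $D$ by a factor independent of $u$ and $m$, and it multiplies $R$ by
the exponential of a polynomial in $s$ of degree at most two. The hyperplanes
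$s_1+s_2=0$, $s_3+s_4=0$, $s_3+s_5=0$ are preserved by the shift, so by the
second step the exponential equals $1$ on their connected union. A quadratic
polynomial that is constant on the union of three distinct hyperplanes is
constant. Hence $R$ is invariant, and by symmetry it is periodic with respect to
a full lattice in the space $\sum s_a=0$.

Since $F$ is regular at half-periods, $R$ is continuous on $U$. It is
holomorphic off the proper analytic subset where $2u_*\in L$, and hence on all
of $U$. By the second step and periodicity it is also holomorphic at generic
points of the hyperplanes $s_a+s_b\in L$. The remaining set has codimension two,
so $R$ is entire. By Liouville's theorem it is constant, which proves (\ref{sum}).

We record one special case. For $(\alpha,\beta,t)=(1,0,0)$, $n_1=\frac32$ and
$n_2=\dots=n_6=m=-\frac12$, formulas (\ref{sum}) and (\ref{B}) give
\be\label{X}
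B^3X=\prod_{a<b}[s_a+s_b],\qquad X:=\prod_a[s_a+u_*]=\prod_a[s_a-u_*].
\ee

\section{Integral identities for Seifert elliptic gamma functions}

We return to the manifold $M$. Fix $\epsilon\in\{0,1\}^{N+1}$ and let the labels
$n_a$, $m$ belong to $\Z^{N+1}+\epsilon/2$. We abbreviate $x_a=(s_a,n_a)$,
$Y=(u,m)$ and $\omega=(0,K)$. For $p=1,2$ define
\be\label{Delta}
\Delta(Y;x)=\frac{\prod_{a=1}^{2p+4}\Gamma(x_a\pm Y)}{\Gamma(\pm2Y)},\qquad
\sum_{a=1}^{2p+4}x_a=p\,\omega .
\ee
Then $\Delta=\Delta_0\prod_{j=1}^ND_j(u,m_j)$, where $D_j$ is the function
(\ref{D}) for the $j$-th fibre and
$$
\Delta_0=-(-1)^{\epsilon_0}[2u]^2\prod_a[s_a+u]^{-1-n_{a0}-m_0}[s_a-u]^{-1-n_{a0}+m_0}.
$$
We see that $\Delta$ can have poles of order up to $N-2$ at the half-periods.
The factor $\Delta_0$ has period $1$ in $u$ and is multiplied by
$\e(Np(2u+\sigma))$ under $u\to u+\sigma$. Together with (\ref{Dsym}) this yields
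\be\label{per}
\begin{gathered}
\Delta(u+\sigma,m)=\Delta(u+1,m+\boldsymbol\beta)=\Delta(u,m),\\
\Delta(u,m+\alpha_j\one_j)=\Pi(u)\Delta(u,m),\qquad j=0,\dots,N.
\end{gathered}
\ee

Let the $s_a$ be generic. Let $C_m$ be a simple closed curve going once around the
cylinder $\mathbb C/\sigma\Z$ in the direction of $\sigma$, with the end
$u\to-\infty$ on its left. We require that for all $k\in\Z$
\begin{itemize}
\item[(a)] $u=-s_a-k$ is on the left if and only if
$\chi(n_a+m+k\boldsymbol\beta)\ge1$;
\item[(b)] $u=s_a+k$ is on the right if and only if
$\chi(n_a-m+k\boldsymbol\beta)\ge1$;
\item[(c)] $u=-k/2$ and $u=(\sigma-k)/2$ are on the left if and only if
$\chi(m+k\boldsymbol\beta/2)\ge1$.
\end{itemize}
Such curves exist because $\chi(l+k\boldsymbol\beta)=ck+O(1)$. Only the actual poles
matter for the integral. So (a) and (b) are the usual separation of the poles of
$\Gamma(x_a+Y)$ from those of $\Gamma(x_a-Y)$, while (c) is needed only for
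$N\ge3$. By (\ref{per}), the integral of $\Delta$ over $C_m$ depends only on the
class of $m$ modulo the vectors (\ref{rel}). A sum over these classes will be
written as $\sum_{[m]}$.

Our main result is the following evaluation. \emph{For all Seifert invariants
with $c>0$, all $\epsilon$, and generic parameters with $x_1+\dots+x_6=\omega$,}
\be\label{main}
\sum_{[m]}\int_{C_m}\frac{\prod_{a=1}^6\Gamma(x_a\pm Y)}{\Gamma(\pm2Y)}\,du
=-4\pi i\,(-1)^{|\epsilon|}\,\varkappa\prod_{1\le a<b\le6}\Gamma(x_a+x_b).
\ee

We begin the proof by reducing the integral to residues, for both $p=1$ and
$p=2$. For generic $s$ the $2p$ zeros of $P$ modulo $L$ are simple and are not
half-periods. To see this, set $s_1+s_2=0$, and also $s_3+s_4=0$ if $p=2$; the
zeros become $\pm s_2$ and $\pm s_4$. By (\ref{P}), for generic $s$ they also differ
from all $\pm s_a$. Fix a representative $u_0$ of each zero. Since $\Delta$ is
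regular at these points, we may further require that
\begin{itemize}
\item[(d)] $u=u_0-k$ is on the left if and only if $\chi(m+k\boldsymbol\beta)\ge1$.
\end{itemize}
Put $\Omega=\Delta/(1-\Pi)$. Then $\Delta(u,m)=\Omega(u,m)-\Omega(u,m+\one_0)$,
and a shift of the summation variable gives
\be\label{diff}
\sum_{[m]}\int_{C_m}\Delta\,du
=\sum_{[m]}\Big(\int_{C_m}-\int_{C_{m-\one_0}}\Big)\Omega(u,m)\,du .
\ee
We have $\chi(l+\one_0)=\chi(l)+1$. So the right-hand side is $2\pi i$ times the
sum of residues at the points lying to the left of $C_m$ and to the right of
$C_{m-\one_0}$. Such a point of type (a) has $\chi(n_a+m+k\boldsymbol\beta)=1$, and the
simple pole of $\Delta$ is cancelled by the zero of $1/(1-\Pi)$. Such a point of
type (b) has $\chi(n_a-m+k\boldsymbol\beta)=0$, and $\Omega$ is regular there.

The points of types (c) and (d) can be moved by (\ref{per}) to
$u=(\delta'\sigma-\delta)/2$ with $\delta,\delta'\in\{0,1\}$, or to $u=u_0$, in
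which case we put $\delta=0$. The new label runs once over the solutions of
$\chi(m+\delta\boldsymbol\beta/2)=1$ modulo the vectors $\alpha_j\one_j-\one_0$. These
classes are represented by the box
\be
\mathcal B_\delta=\{m:\ 0\le m_j+\delta\beta_j/2<\alpha_j,\ \ j=0,\dots,N\}.
\ee
The sum of $\Delta$ over a box factorizes as $\Delta_0\prod_{j=1}^NF_j(u)$. At a
half-period every $F_j$ is regular, $\Delta_0$ has a double zero and $1-\Pi$ has a
simple zero. So the half-periods contribute nothing; this is the purpose of
rule (c). We conclude that
\be\label{bethe}
\sum_{[m]}\int_{C_m}\Delta\,du
=-2\pi i\sum_{u_0}\frac1{\Pi'(u_0)}\sum_{m\in\mathcal B_0}\Delta(u_0,m).
\ee

Now let $p=1$, $s\in U$ and $[2u_*]\ne0$. From (\ref{PiP}), (\ref{B}) and
(\ref{X}) we find $\Pi'(u_*)=-[0]'B[2u_*]^2/X$ and
\begin{align*}
\Delta_0(u_*)&=-(-1)^{\epsilon_0}[2u_*]^2X^{-2-2m_0}\prod_a[s_a\pm u_*]^{m_0-n_{a0}}\\
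&=-(-1)^{\epsilon_0}[2u_*]^2X^{-1}B^{N+1}\prod_{a<b}[s_a+s_b]^{-1-n_{a0}-n_{b0}} .
\end{align*}
The ratio $\Delta_0/\Pi'$ contains exactly one factor $B$ for each of the $N$
fibres. Applying (\ref{sum}) to every fibre, we obtain
\be\label{point}
\frac1{\Pi'(u_*)}\sum_{m\in\mathcal B_0}\Delta(u_*,m)
=(-1)^{|\epsilon|}\varkappa\prod_{a<b}\Gamma(x_a+x_b).
\ee
This holds for both zeros $\pm u_*$, and (\ref{bethe}) turns into (\ref{main}).

Taking the six parameters in the form $\lambda_k\pm Y_k$, $k=1,2,3$, one reads
(\ref{main}) as a star-triangle relation with the edge weights
$\Gamma(\lambda\pm Y\pm Y')$ and the site weight $1/\Gamma(\pm2Y)$.

The same proof applies to an orientable base of genus $g$. Replace $\Gamma$ by
$\Gamma_g(u,l)=[u]^g\Gamma(u,l)$ and $K$ by $K+2g\one_0$. As in \cite{CKW17}, insert
the Hessian factor $\big(\Pi'/([0]'\Pi)\big)^g$ in the integrand, and call the result
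$\Delta^{(g)}$. It satisfies (\ref{per}), and its pole orders at the points (a), (b)
are given by the same function $\chi$. At $u_*$ the three changes produce the factors
$(-X^2/[2u_*]^2)^g$, $B^{2g}$ and $(-B[2u_*]^2/X)^g$. By (\ref{X}) their product is
$\prod_{a<b}[s_a+s_b]^g$. The residues at the half-periods now have to be kept:
\be\label{genus}
\begin{split}
\sum_{[m]}\int_{C_m}\Delta^{(g)}du
-2\pi i\sum_{\delta,\delta'=0}^1\ \Res_{u=(\delta'\sigma-\delta)/2}\
\sum_{m\in\mathcal B_\delta}\frac{\Delta^{(g)}}{1-\Pi}\qquad\\
=-4\pi i\,(-1)^{|\epsilon|}\varkappa\prod_{a<b}\Gamma_g(x_a+x_b).
\end{split}
\ee

Let us return to genus zero and denote by $V(x)$ the integral (\ref{bethe}) for
$p=2$. Put $\lambda=(\omega-x_1-x_2-x_3-x_4)/2$, and let $x'_a=x_a+\lambda$ for
$a\le4$ and $x'_a=x_a-\lambda$ for $a\ge5$. The labels of $x'$ lie in
$\Z^{N+1}+\epsilon'/2$ for some $\epsilon'$. \emph{For generic parameters the
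following $W(E_7)$ transformation holds:}
\be\label{E7}
V(x)=V(x')\prod_{1\le a<b\le4}\Gamma(x_a+x_b)\prod_{5\le a<b\le8}\Gamma(x_a+x_b).
\ee
We run the double integral argument of \cite{Sp03} on the residues. For
$Y'=(w,m')$ with $m'\in\Z^{N+1}+\epsilon'/2$, consider
$$
J=\frac{\Gamma(\lambda\pm Y\pm Y')}{\Gamma(\pm2Y)\,\Gamma(\pm2Y')}
\prod_{a\le4}\Gamma(x_a\pm Y)\prod_{a\ge5}\Gamma(x'_a\pm Y').
$$
This is a six-parameter kernel both in $Y$ and in $Y'$. Let $\Pi_1(u,w)$ and
$\Pi_2(u,w)$ be the corresponding functions $\Pi$. Let $\mathcal S$ be the set of
solutions of $\Pi_1=\Pi_2=1$ modulo $L$ at which no gamma function in $J$ has its
continuous argument in $L$.

For generic $s_1,\dots,s_4$ the function $\Pi_1$ is non-constant in $u$ for every
$w$, since at most two of its poles $-s_1,\dots,-s_4$ can cancel. Hence at a point
of $\mathcal S$ the coordinate $u$ is a zero $u_*(w)$ for the first kernel, and by
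(\ref{B}) the parameters of this kernel lie in $U$. Along the curve $u=u_*(w)$
formula (\ref{point}) gives
$$
\frac{1}{\partial_u\Pi_1}\sum_{m\in\mathcal B_0}J=c_1\Delta(Y';x'),\qquad
c_1=(-1)^{|\epsilon|}\varkappa\,\Gamma(2\lambda)\prod_{a<b\le4}\Gamma(x_a+x_b).
$$
Replacing $m'$ by $m'+\one_0$, we see that $\Pi_2(u_*(w),w)=\Pi(w;s')$. So
$\mathcal S$ projects to the zeros of $P(w;s')$, and on $\mathcal S$ the Jacobian
$\mathcal J=\partial(\Pi_1,\Pi_2)/\partial(u,w)$ equals
$\partial_u\Pi_1\cdot\Pi'(w;s')$.

Conversely, at a zero $w$ of $P(w;s')$ the parameters of the first kernel lie in
$U$. This gives two points $(\pm u_*(w),w)$ of $\mathcal S$, unless $u_*(w)$ is a
half-period. The exception occurs for finitely many $w$ modulo $L$, determined by
$s_1,\dots,s_4$. Generic $s_5,\dots,s_8$ avoid it, because $\Pi(w;s')$ is
non-constant in these parameters when $[2w]\ne0$. By (\ref{bethe}), the sum of
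$J/\mathcal J$ over $\mathcal S$ and over the boxes for $m$ and $m'$ therefore
equals $-c_1V(x')/\pi i$.

Exchanging the roles of $Y$ and $Y'$, we find that the same sum equals
$-c_2V(x)/\pi i$, where
$c_2=(-1)^{|\epsilon'|}\varkappa\,\Gamma(2\lambda)\prod_{5\le a<b}\Gamma(x'_a+x'_b)$.
Finally, $x'_5+x'_6=\omega-x_7-x_8$, and similarly for the other pairs. Six
applications of (\ref{refl}) produce the sign
$(-1)^{|n_5+\dots+n_8|}=(-1)^{|\epsilon|+|\epsilon'|}$, and (\ref{E7}) follows.

\section{Hyperbolic beta integral and star-triangle relation}

As $\sigma\to i\infty$, the functions $[u]_\alpha$, $G$ and $\Gamma$ converge
locally uniformly away from their poles. In this section these symbols stand for
the limits. Thus $[u]_\alpha=2\sin(\pi u/\alpha)$, $G(0,0)=\sqrt\alpha$, and
\be\label{cot}
\partial_u\log\Gamma(u,l)=(cu-\deg l-1)\,\pi\cot\pi u
+\sum_{j=1}^N\sum_{k=1}^{\alpha_j-1}\frac{\pi k}{\alpha_j^2}
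\cot\frac{\pi(u+(k-l_j)t_j)}{\alpha_j}.
\ee
The finite identities (\ref{sum}) and (\ref{point}) persist for $s\in U$ at any
simple zero $u_*$ of $P$. From (\ref{psi}) and (\ref{rec}) we get
\be\label{as}
G(u,l)\sim C_\pm e^{\pm\varphi(u,l)},\qquad {\rm Im}\,u\to\pm\infty ,
\ee
with $C_\pm$ independent of $l$, and (\ref{G4}) gives $C_+C_-=1$.

The variable $y=cu-\deg m$ is invariant under $(u,m)\to(u+1,m+\boldsymbol\beta)$. Let
$C_m$ now run from $y=-iT$ to $y=iT$ with $T$ large, obeying (a), (b) and, at the
points $-k/2$, rule (c). We shall see that the sum of the integrals has the form
$I+\sum_\nu p_\nu(T)e^{\nu T}+o(1)$, with finitely many $\nu>0$ and polynomials
$p_\nu$. The constant $I$ is uniquely determined; it is the Hadamard finite part,
denoted f.p. For generic parameters with $x_1+\dots+x_6=\omega$ we claim that
\be\label{hyp}
{\rm f.p.}\sum_{[m]}\int_{C_m}\frac{\prod_{a=1}^6\Gamma(x_a\pm Y)}{\Gamma(\pm2Y)}\frac{du}{i}
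=-2(-1)^{|\epsilon|}\sqrt{\alpha_1\cdots\alpha_N}\prod_{a<b}\Gamma(x_a+x_b).
\ee

Indeed, (\ref{diff}) still holds, and the residues give the right-hand side as
before. To close the contours we must add the integrals of $\sum_{[m]}\Omega$ over
the segments $y\in[-1,0]\pm iT$. By the symmetry $Y\to-Y$ it is enough to expand
$\Omega$ for ${\rm Im}\,y\to+\infty$. Put $\xi_j=\e((u-m_jt_j)/\alpha_j)$, so that
$\xi_0=\e(u)$. By (\ref{as}) and (\ref{dphi}), up to constants independent of $m$,
$$
D_j\sim\xi_j\xi_0^{-2},\qquad\Delta_0\sim\xi_0^{N+2},\qquad1-\Pi\sim\xi_0 .
$$
Integrating the Fourier series of the cotangents in (\ref{cot}), we obtain
\be\label{exp}
\Omega=\xi_0^{1-N}\xi_1\cdots\xi_N\;\Phi(\xi_0,\dots,\xi_N,y\xi_0),
\ee
where $\Phi$ is holomorphic near the origin and independent of $m$.

At fixed $m$, a monomial $\prod_j\xi_j^{k_j}$ is proportional to $\e(y\deg k/c)$.
Monomials with $\deg k>0$ contribute $o(1)$, and the finitely many with $\deg k<0$
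contribute terms $p_\nu(T)e^{\nu T}$. If $\deg k=0$, the monomial equals the
character $\e(-\sum_jk_jt_jm_j/\alpha_j)$. This character is trivial only if
$\alpha_j$ divides $k_j$ for all $j$. But in (\ref{exp}) we have $k_0\ge1-N$ and
$k_1,\dots,k_N\ge1$, so that would force $\deg k\ge1$. Hence the monomials of degree
zero cancel in the sum over $[m]$, which proves (\ref{hyp}). The same expansion
shows that the integrals converge absolutely when $\sum_{j=1}^N1/\alpha_j>N-2$.

We now perform the degeneration of \cite{SS18} in the finite sum. Take a single
fibre and $\epsilon=0$, and put $s_a=f_a+i\mu$, $s_{a+3}=g_a-i\mu$, $n_{a+3}=l_a$
for $a=1,2,3$. As $\mu\to+\infty$,
$$
\Pi(u-i\mu)\to\widetilde\Pi(u)=-\prod_{a=1}^3\frac{[g_a-u]}{[f_a+u]}.
$$
For generic parameters $\prod_a[f_a+u]+\prod_a[g_a-u]=A\,[u-u_0]$ with some $u_0$
and $A\ne0$, because the terms $e^{\pm3\pi iu}$ cancel. Consequently
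\be\label{A}
A\,[f_a+u_0]=-\prod_b[f_a+g_b],\qquad A\,[g_b-u_0]=\prod_a[f_a+g_b].
\ee
By Hurwitz's theorem we can choose $u_*$ with $u=u_*+i\mu\to u_0$. Divide
(\ref{sum}) by $Z$ and apply (\ref{as}) to all $G$ with large arguments. The
constants $C_\pm$ cancel, and the balancing condition removes the contribution of
the first term of (\ref{phi}). The second term leaves
$\exp\pi i(u+2i\mu+f+m+n+\frac12)$, where $f=f_1+f_2+f_3$ and $n=n_1+n_2+n_3$. On
the other hand, (\ref{B}) and (\ref{A}) give $B\sim-iA\,e^{-\pi i(u+2i\mu+f)}$.
The limit is therefore
\be\label{sum2}
\begin{split}
A\sum_{m=0}^{\alpha-1}(-1)^m\prod_{a=1}^3G(f_a+u_0,n_a+m)\,G(g_a-u_0,l_a-m)\qquad\\
=(-1)^n\sqrt\alpha\prod_{a,b=1}^3G(f_a+g_b,n_a+l_b).
\end{split}
\ee

Now let $n_a,l_a,m\in\Z^{N+1}$, and let $f_a,g_a$ be generic, with
$\sum_a(f_a+g_a)=0$ and $\sum_a(n_a+l_a)=K$. Then
\be\label{str}
\begin{split}
{\rm f.p.}\sum_{[m]}(-1)^{|m|}\int_{C_m}\prod_{a=1}^3
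\Gamma(f_a+u,n_a+m)\,\Gamma(g_a-u,l_a-m)\,\frac{du}i\qquad\\
=(-1)^{|n_1+n_2+n_3|}\sqrt{\alpha_1\cdots\alpha_N}\prod_{a,b=1}^3\Gamma(f_a+g_b,n_a+l_b),
\end{split}
\ee
where $C_m$ obeys (a) for $(f_a,n_a)$ and (b) for $(g_a,l_a)$.

To see this, factorize the integrand over the fibres as before. Under
$m\to m+\alpha$ the factor of a fibre is multiplied by
$(-1)^{\alpha+t+\alpha t}\prod_a[g_a-u]/[f_a+u]$, and under
$(u,m)\to(u+1,m+\beta)$ by $(-1)^{\beta+t'+\beta t'}$. Both signs equal $-1$, since
$\beta t-\alpha t'=1$. The analogue of $\Delta_0$ is multiplied by $(-1)^N$ under
$u\to u+1$. Hence the relations (\ref{per}) not involving $\sigma$ hold with
$\widetilde\Pi$ in place of $\Pi$. The factors behave as $\xi_j\xi_0^{-3/2}$ and
$\xi_0^{(N+4)/2}$, so (\ref{exp}) holds too; the lower half-plane is obtained by
exchanging $(f_a,n_a)$ with $(g_a,l_a)$. Thus only the residue at $u_0$ survives.
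By (\ref{A}), the residue of the analogue of $\Delta_0/(1-\Pi)$ is
$$
\frac{(-1)^{n_{10}+n_{20}+n_{30}}}{2\pi}\,A^N\prod_{a,b}[f_a+g_b]^{-1-n_{a0}-l_{b0}},
$$
and (\ref{sum2}), applied to each fibre, yields (\ref{str}).

\section{Brieskorn sphere and parafermionic cases}

Let $\sigma$ be finite again. Take pairwise coprime $\alpha_j$ with product $\mathcal A$,
and choose the $\beta_j$ so that $c=1/\mathcal A$. Then $M$ is the Brieskorn sphere
$\Sigma(\alpha_1,\dots,\alpha_N)$, and the sum in (\ref{main}) has a single term. Put
$q=\e(-1/\sigma)$, $d=\mathcal A\,(2-N+\sum_{j=1}^N1/\alpha_j)$ and
$h_k=\max(\chi(k\boldsymbol\beta),0)$. Every integer is uniquely of the form
$k=\mathcal A\,(k_0+\sum_{j\ge1}k_j/\alpha_j)$ with $0\le k_j<\alpha_j$ for $j\geq 1$,
and then $\chi(k\boldsymbol\beta)=1+k_0$. This gives the generating function of the
$h_k$, and we define $\mathcal G$ by
\be
\sum_{k\ge0}h_kq^k=\frac{(1-q^{\mathcal A})^{N-2}}{\prod_{j=1}^N(1-q^{\mathcal A/\alpha_j})},
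\qquad
\mathcal G(z)=\prod_{k\ge0}\Big(\frac{1-q^{k+d}/z}{1-q^kz}\Big)^{h_k}.
\ee
For generic $z_a$ with $z_1\cdots z_6=q^d$, formula (\ref{main}) becomes
\be\label{brie}
\oint_C\frac{\prod_{a=1}^6\mathcal G(z_az^{\pm1})}{\mathcal G(z^{\pm2})}\frac{dz}{4\pi iz}
=\lim_{z\to1}(1-z)\mathcal G(z)\prod_{1\le a<b\le6}\mathcal G(z_az_b).
\ee
The positively oriented contour $C$ encloses the poles of $\mathcal G(z_a/z)$ and
excludes those of $\mathcal G(z_az)$. It excludes the points $\pm q^{-k/2}$ exactly
when $\sum_j\lfloor k\beta_j/(2\alpha_j)\rfloor\ge0$.

To derive (\ref{brie}), put $E(u)=\Gamma(u,0)$. Modulo the vectors
$\alpha_j\one_j-\one_0$ we have $K\equiv-d\boldsymbol\beta$. So by (\ref{G1}) and
(\ref{G2}), $\Gamma(u,K)=\eta E(u+d)$ with a constant $\eta$, and
$E(u)E(d-u)=-1/\eta$. Take $n_6=K$ and all other labels zero, and rename $s_6+d$ as
$s_6$. Then $\sum s_a=d$, and (\ref{main}) reads
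\be\label{Eform}
\int_{C_0}\frac{\prod_aE(s_a\pm u)}{E(\pm2u)}\,du
=\frac{4\pi i\,\Res_{0}E}{\big(E(v)E(d-v)\big)^3}\prod_{a<b}E(s_a+s_b).
\ee
The functions $E(u)$ and $\mathcal G(\e(-u/\sigma))$ have the same zeros and poles,
so their ratio is $e^{\phi(u)}$ with $\phi$ entire. Under shifts by $1$ and $\sigma$
both functions are multiplied by factors whose second logarithmic derivatives are
elliptic, with periods $\mathcal A$ and $\sigma$. Hence $\phi''$ changes by constants,
$\phi'''$ is doubly periodic, and $\phi$ is at most cubic. By the reflection formulas
it is a constant plus an odd polynomial in $u-d/2$. The constant drops out of
(\ref{Eform}) by homogeneity. The odd part drops out because
$$
\sum_a\big(\phi(s_a+u)+\phi(s_a-u)\big)-\phi(2u)-\phi(-2u)=\phi(0)+\sum_{a<b}\phi(s_a+s_b)
$$
for $\phi=u-d/2$ and $\phi=(u-d/2)^3$. The substitution $z=\e(-u/\sigma)$ now gives
(\ref{brie}).

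For $N=2$ this is the ordinary elliptic beta integral with the bases $q^{\alpha_1}$
and $q^{\alpha_2}$. For $N=3$ the numbers $h_k$ are the graded dimensions of the ring
$\mathbb C[X_1,X_2,X_3]/(X_1^{\alpha_1}+X_2^{\alpha_2}+X_3^{\alpha_3})$. For instance,
the balancing condition for $\Sigma(2,3,7)$ is $z_1\cdots z_6=q^{-1}$.

It remains to compare section 5 with \cite{SS18}. The parafermionic hyperbolic gamma
function used there is
$$
\Lambda(y,m)=\gamma^{(2)}\Big(\frac{y+m\omega_1}r;\omega_1,\frac{\omega_1+\omega_2}r\Big)\,
\gamma^{(2)}\Big(\frac{y+(r-m)\omega_2}r;\omega_2,\frac{\omega_1+\omega_2}r\Big),
$$
where $\gamma^{(2)}$ is the hyperbolic gamma function. Let $\omega_1/\omega_2$ be
positive and rational. In the lattice $\{(k_1,k_2)\in\Z^2:k_1\equiv k_2\bmod r\}$
choose a basis $(\alpha_1,-\alpha_2)$, $(\beta_1,\beta_2)$ with $\alpha_j>0$,
$\alpha_2/\alpha_1=\omega_1/\omega_2$ and $\alpha_1\beta_2+\alpha_2\beta_1=r$.
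Rescale so that $\omega_j=1/\alpha_j$. Then $N=2$, $c=r\omega_1\omega_2$, the class
$[m]$ is given by $m_1-m_2$ modulo $r$ when $m_0=0$, and we may take
$t_1=t_2=(\alpha_1+\alpha_2)/r$. In the hyperbolic limit
\be\label{lam}
\Gamma\big(u,(0,l_1,l_2)\big)=(-1)^{l_1}\Lambda(cu-\deg l,\;l_1-l_2).
\ee
Indeed, both sides have the same zeros and poles. By the difference equations for
$\gamma^{(2)}$, both are multiplied by $[u-l_jt_j]_{\alpha_j}$ under $l_j\to l_j-1$.
So their ratio is independent of $l$. By (\ref{G2}) its logarithmic derivative is
entire and has period $1$. It tends to zero as ${\rm Im}\,u\to\pm\infty$, since for
$l=0$ both logarithmic derivatives are $\mp\pi i\,(cu-(\omega_1+\omega_2)/2)+o(1)$.
The ratio is thus constant, and it equals $1$ because for $l=0$ both residues at
$u=0$ are $\sqrt{\alpha_1\alpha_2}/2\pi$.

Substitute (\ref{lam}) in (\ref{hyp}) and (\ref{str}), and use the measure
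$dy/(i\sqrt{\omega_1\omega_2})$. For $\epsilon=(0,\epsilon_1,0)$ the constant in
(\ref{hyp}) becomes $2r(-1)^{\epsilon_1}$, and the constant in (\ref{str}) becomes
$r(-1)^{|n_1+n_2+n_3|}$. After the shift of labels by $\epsilon_1/2$, respectively of
$n_1,n_2,n_3$ by $\epsilon_1$, these are the rarefied hyperbolic beta integral and the
parafermionic star-triangle relation of \cite{SS18}, including the signs. Irrational
and complex $\omega_1/\omega_2$ follow by analyticity.

\section{Conclusion}

We have shown that the elliptic beta integral, its $W(E_7)$ transformation and its
hyperbolic degenerations extend from lens spaces to Seifert manifolds with any number
of exceptional fibres. All these identities rest on the finite sum (\ref{sum}),
applied once for each fibre, and on the contour rule (c).

We have not treated non-orientable bases, vanishing Euler number or root systems of
higher rank. In higher rank, rule (c) has to be replaced by a prescription for
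intersecting polar hyperplanes. We also make no claim of positivity for the Boltzmann
weights. By analogy with \cite{LR}, one may expect the residues at the half-periods to
describe irreducible flat $SL(2,\mathbb C)$ connections on $M$. It would be interesting
to derive rule (c) from supersymmetric localization in this way.

\end{document}
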